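\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Dirichlet's theorem and prime denominators]{Dirichlet's theorem with prime denominators fails on a set of full dimension}
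\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
We determine the Hausdorff dimension of the set of $\alpha\in\R^d$ for which Dirichlet's approximation theorem fails once the denominators are required to be prime. The dimension is $d$, even among badly approximable vectors. More precisely, for each $\lambda<1$ there is a set of badly approximable $\alpha$ of full dimension such that $q\norm{q\alpha}^d\geq(\log q)^{\lambda}$ for all large primes $q$. We prove the corresponding result for every sifted set of denominators. For denominators free of prime factors up to $\exp((\log q)^\beta)$, where $0<\beta<1$, we also prove a converse, and find that the critical exponent for full dimension is exactly $\beta$.

\section{Introduction}

Let $d\geq1$. We write $|\cdot|$ for the supremum norm and $\norm{x}$ for the distance from $x\in\R^d$ to $\Z^d$. By Dirichlet's theorem, for every $\alpha\in\R^d$ there are infinitely many $q\in\N$ with $q\norm{q\alpha}^d<1$. Given a set $\cA\subset\N$ of admissible denominators and a function $\psi$, we measure the failure of this statement along $\cA$ by the size of the set
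\begin{align*}
E(\cA,\psi)=\{\alpha\in\R^d:\ q\norm{q\alpha}^d\geq\psi(q)\text{ for all sufficiently large }q\in\cA\}.
\end{align*}
A subset of $\R^d$ is called \emph{thick} if it meets every non-empty open set in a set of Hausdorff dimension $d$. The set $\Bad$ of badly approximable vectors, those with $\inf_{q\in\N}q\norm{q\alpha}^d>0$, is thick by Schmidt's extension \cite{Sch66} of a theorem of Jarn\'ik. We are concerned with functions $\psi$ that tend to infinity. For these $E(\N,\psi)$ is empty, so any element of $E(\cA,\psi)$ owes its existence to the arithmetic of $\cA$.

The most studied case is the set $\cP$ of primes. Continuing a line of work that began with Vinogradov, Matom\"aki \cite{Mat} proved that for every irrational $\alpha\in\R$ and every $\tau<1/3$ there are infinitely many primes $q$ with $\norm{q\alpha}<q^{-\tau}$. For almost every $\alpha$ one has $\liminf_{q\in\cP}q\norm{q\alpha}^d=0$, by the theorems of Duffin and Schaeffer \cite{DS} and Gallagher \cite{Gal}. See Hauke-Treuer and Munsch \cite{HM} for recent metric results with restricted denominators. In the opposite direction, Harman \cite{Har} showed that there are uncountably many $\alpha\in\R$ with
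\begin{align}
\label{eq:Harman}
q\norm{q\alpha}\geq \frac{c\log q}{\log\log q}
\end{align}
for all large primes $q$, where $c>0$ is an absolute constant. So Dirichlet's theorem with prime denominators does fail, on a null set. This leaves two questions. What is the Hausdorff dimension of that set? And can the failure occur for a number with bounded partial quotients?

The direct way to produce such numbers is to prescribe the denominators of the convergents modulo many primes. This needs very large partial quotients, and so cannot lead to full dimension or to badly approximable numbers. One might instead remove the dangerous intervals scale by scale, as in the method of Peres and Schlag \cite{PS}. The difficulty is then that the rarity of the primes cannot be seen over a few scales. To sift by the primes up to $z$ one must average over at least $\log z$ dyadic scales. The intervals removed in the meantime cost a power of $z$, while the sieve gains only a factor $\log z$.

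We overcome this by regarding the sieve majorant as a function on a congruence cover of the space of lattices. On these covers the averaging operators along the horospherical subgroup have a spectral gap that does not depend on the level. Applying the gap repeatedly, over windows of geometrically increasing length, we show that a set which shrinks slowly cannot concentrate on a rare event, even when the event has very large level. The repeated use of the gap is what is new. The other ingredients are the survivor count of \cite{PS}, Dani's correspondence \cite{Dani}, the equidistribution of expanding horospheres as in Kleinbock and Margulis \cite{KM}, and Brun's sieve.

Our results concern three classes of denominators. Throughout we put $\psi_\lambda(q)=(\log q)^\lambda$.

\subsection{Prime denominators}

The first theorem answers both questions, in every dimension.

\begin{thm}
\label{thm:Primes}
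Let $d\geq1$.
\begin{enumerate}
\item[(a)] The set $E(\cP,\psi)$ is thick for $\psi(q)=(\log q)\exp(-7\sqrt{\log\log q})$.
\item[(b)] The set $E(\cP,\psi_\lambda)\cap\Bad$ is thick for every $\lambda<1$.
\end{enumerate}
\end{thm}

To our knowledge, full dimension was not previously known for any function $\psi\to\infty$. For $d=1$ the function in (a) is smaller than the one in \eqref{eq:Harman} by a factor $(\log q)^{o(1)}$, so the gain is in the size and the nature of the set, and not in the rate.

Part (b) has the following consequence for the denominators $q_n$ of the convergents of a real number.

\begin{cor}
\label{cor:CF}
Let $0<\mu<1/2$. There is a thick set of real numbers with bounded partial quotients such that, for all large $n$, none of the integers $|xq_n+yq_{n-1}|$ with $x,y\in\Z$ and $|x|,|y|\leq n^\mu$ is prime.
\end{cor}

\subsection{Sifted sets}

All that we use about the primes is that they avoid certain residue classes, and we may restrict the numerators as well. For $\cA\subset\Z^d\times\N$, let $E(\cA,\psi)$ be the set of $\alpha$ such that $q|q\alpha-b|^d\geq\psi(q)$ for all $(b,q)\in\cA$ with $q$ sufficiently large. A set of denominators $\cA\subset\N$ is identified with $\Z^d\times\cA$. The letter $\ell$ always denotes a prime.

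\begin{defn}
\label{def:Sifted}
Let $\kappa>0$ and $0<\beta\leq1$. A set $\cA\subset\Z^d\times\N$ is \emph{$(\kappa,\beta)$-sifted} if there are constants $c,C>0$ and sets $\Omega_\ell\subset(\Z/\ell^2\Z)^{d+1}$ such that
\begin{align*}
\sum_{y<\ell\leq z}\frac{\#\Omega_\ell}{\ell^{2(d+1)}}\geq\kappa\log\frac{\log z}{\log y}-C\qquad(2\leq y\leq z),
\end{align*}
and such that $(b,q)\bmod\ell^2\notin\Omega_\ell$ whenever $(b,q)\in\cA$ and $\ell\leq\exp(c(\log q)^\beta)$.
\end{defn}

\begin{thm}
\label{thm:Sifted}
Let $\cA$ be $(\kappa,\beta)$-sifted.
\begin{enumerate}
\item[(a)] The set $E(\cA,\psi)$ is thick for $\psi(q)=(\log q)^{\kappa\beta}\exp(-(\kappa+6)\sqrt{\log\log q})$.
\item[(b)] The set $E(\cA,\psi_\lambda)\cap\Bad$ is thick for every $\lambda<\kappa\beta$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:Examples}
Let $\varepsilon>0$. Each of the following holds for a thick set of badly approximable $\alpha\in\R$.
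\begin{enumerate}
\item[(i)] $q\norm{q\alpha}\geq(\log q)^{1/2-\varepsilon}$ for all large $q$ that are sums of two squares.
\item[(ii)] $|\alpha-b/q|\geq(\log q)^{2-\varepsilon}q^{-2}$ whenever $|b|$ and $q$ are prime and $q$ is large.
\end{enumerate}
\end{cor}

\subsection{Rough denominators}

For $0<\beta<1$, let $\cR_\beta$ be the set of $q\geq2$ with no prime factor $\ell\leq\exp((\log q)^\beta)$. This set is $(1,\beta)$-sifted, and for it the exponent given by Theorem \ref{thm:Sifted} is the true one.

\begin{thm}
\label{thm:Rough}
Let $0<\beta<1$. The set $E(\cR_\beta,\psi_\lambda)$ has Hausdorff dimension $d$ if $\lambda<\beta$, and Hausdorff dimension less than $d$ if $\lambda>\beta$.
\end{thm}

\begin{remark}
We expect that $\lambda=1$ is likewise critical for the primes, but we do not prove that $\dim E(\cP,\psi_\lambda)<d$ for $\lambda>1$. Our converse uses a lower bound sieve, which does not detect primes. We also make no claim at the endpoint $\lambda=\kappa\beta$.
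\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:Sieve} collects what we need from sieve theory. In Section \ref{sec:General} we introduce the averaging operators and prove Theorem \ref{thm:Key}, which bounds the average of a general function over a slowly shrinking set. In Section \ref{sec:Proofs} we apply it to functions built from sieve weights and deduce the results above.

\section{Sieve weights and lattice points}
\label{sec:Sieve}

We use Brun's truncation of the inclusion--exclusion formula, in the following probabilistic form.

\begin{lemma}
\label{lem:Brun}
Let $\omega$ be a finite sum of independent random variables with values in $\{0,1\}$, and let $V=\mathbb{E}\,\omega$. For $t\in\N$ put $w=\sum_{j=0}^t(-1)^j\binom{\omega}{j}$. Then $w\geq\one_{\omega=0}$ if $t$ is even, and $w\leq\one_{\omega=0}$ if $t$ is odd. Moreover, for $p\geq1$,
\begin{align*}
\norm{w}_{L^p}\leq p^te^{2V}\qquad\text{and}\qquad\norm{w-\one_{\omega=0}}_{L^2}\leq2^{-t}e^{4V}.
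\end{align*}
\end{lemma}

\begin{proof}
We have $w=1$ if $\omega=0$, and $w=(-1)^t\binom{\omega-1}{t}$ otherwise. This gives the first assertion. For $x>0$ we have $\binom{\omega}{t}\leq x^{-t}(1+x)^\omega$. Taking $x=1/p$ and $x=2$ gives
\begin{align*}
|w|\leq p^te^{\omega/p}\qquad\text{and}\qquad|w-\one_{\omega=0}|\leq2^{-t}3^\omega.
\end{align*}
It remains to use $\mathbb{E}\,r^\omega\leq e^{(r-1)V}$ with $r=e$ and $r=9$.
\end{proof}

Let $G=\SL(d+1,\R)$. For $g\in G$, let $\sys(g)$ be the least supremum norm of a non-zero vector of $g\Z^{d+1}$. We write integer vectors as $v=(b,q)$ with $b\in\Z^d$ and $q\in\Z$. The next lemma is needed only for the converse in Theorem \ref{thm:Rough}.

\begin{lemma}
\label{lem:Count}
There is $\varepsilon_0>0$ with the following property. Fix $0<\varepsilon\leq\varepsilon_0$, let $U$ be sufficiently large, and let $g\in G$ satisfy $\sys(g)\geq U^{-1/(2d)}$. Then there are $O(U^{d+1})$ vectors $v\in\Z^{d+1}$ with $|gv|\leq2U$. Furthermore, there are $\gg U^{d+1}/\log U$ primitive vectors $v=(b,q)$ such that $gv\in[-U,U]^d\times[U/2,U]$ and $q$ has no prime factor $\ell\leq U^\varepsilon$.
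\end{lemma}

\begin{proof}
Let $\Lambda\subset\R^{d+1}$ be a lattice with no non-zero vector shorter than $\delta$, and let $B\subset[-U',U']^{d+1}$ be a box, where $U'\geq\delta$. Davenport's lemma \cite{Dav}, applied in the coordinates of a reduced basis, gives the standard estimate
\begin{align*}
\#(\Lambda\cap B)=\frac{\operatorname{vol}B}{\operatorname{covol}\Lambda}+O\big((U'/\delta)^d\big).
\end{align*}
With $\delta=U^{-1/(2d)}$ this proves the first claim.

Now let $B=[-U,U]^d\times[U/2,U]$ and $y=U^\varepsilon$. For every $h\in\N$, the number of $v$ with $gv\in B$ and $h\mid q$ is $h^{-1}\operatorname{vol}B+O(U^{d+1/2})$. By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $U^{1/4}$, the number of $v$ with $gv\in B$ and $q$ free of primes $\ell\leq y$ is
\begin{align*}
\big(1+O(e^{-1/(4\varepsilon)})\big)\operatorname{vol}B\prod_{\ell\leq y}\Big(1-\frac1\ell\Big)+O(U^{d+3/4})\gg\frac{U^{d+1}}{\log U},
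\end{align*}
provided $\varepsilon_0$ is small. If such a $v$ is not primitive, then $v=rv'$ with $v'\in\Z^{d+1}$ and $y<r\leq U/\delta$. The number of these is
\begin{align*}
\ll\sum_{y<r\leq U/\delta}\Big(\frac{U^{d+1}}{r^{d+1}}+\frac{U^d}{r^d\delta^d}\Big)\ll\frac{U^{d+1}}{y}+U^{d+1/2}\log U,
\end{align*}
which is negligible.
\end{proof}

\section{Rare events on congruence covers}
\label{sec:General}

In this section no sieve appears. We work with an arbitrary smooth function on an arbitrary principal congruence cover.

\subsection{Notation and setup}

Fix a closed cube $Q_0\subset\R^d$ with sides parallel to the axes and of length at most $1$. Constants in this section depend only on $d$ and $Q_0$. Dividing $Q_0$ into $2^{dk}$ equal closed cubes gives the \emph{cubes of generation $k$}. We write $|S|$ for the Lebesgue measure of a set $S\subset\R^d$. For $k\geq0$ and $\alpha\in\R^d$ put
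\begin{align*}
a_k=\begin{pmatrix}2^{k/(d+1)}I_d&0\\0&2^{-dk/(d+1)}\end{pmatrix},\qquad u(\alpha)=\begin{pmatrix}I_d&-\alpha\\0&1\end{pmatrix}.
\end{align*}
Then
\begin{align}
\label{eq:Commute}
u(x)a_ku(\alpha)=a_ku(\alpha+2^{-k}x),
\end{align}
and for $v=(b,q)$ we have
\begin{align}
\label{eq:Vector}
a_ku(\alpha)v=\big(2^{k/(d+1)}(b-q\alpha),\ 2^{-dk/(d+1)}q\big).
\end{align}
For a function $F$ on $G$ and a set $S\subset\R^d$ of positive finite measure we write
\begin{align*}
\langle F\rangle_{k,S}=\frac1{|S|}\int_SF(a_ku(\alpha))\,d\alpha.
\end{align*}

Let $\Gamma(h)$ be the principal congruence subgroup of level $h$ in $\SL(d+1,\Z)$. An element $Y$ of the Lie algebra of $G$ acts on functions by $YF(g)=\frac{d}{ds}F(\exp(sY)g)|_{s=0}$. Let $\cF_h$ be the space of smooth real functions on $G/\Gamma(h)$ that are bounded together with each of their derivatives, and let $\cF=\bigcup_h\cF_h$. This is an algebra of functions on $G$. The mean $m(F)$ and the $L^p$-norms of $F\in\cF_h$ are taken with respect to the invariant \emph{probability} measure on $G/\Gamma(h)$, so they do not depend on the choice of $h$. Explicitly,
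\begin{align}
\label{eq:Fibre}
m(F)=\int_{G/\Gamma(1)}\mathbb{E}_\gamma F(g\gamma)\,dm(g),
\end{align}
where $\gamma$ is uniformly distributed in $\Gamma(1)/\Gamma(h)\cong\SL(d+1,\Z/h\Z)$.

Fix a basis of the Lie algebra. Given $\sigma\in\N$, put $\cS_p(F)=\sum_D\norm{DF}_{L^p}$, where $D$ runs over the monomials of degree at most $\sigma$ in this basis. The following form of the uniform spectral gap is the only deep result that we use.

\begin{thm}
\label{thm:Gap}
There are $\sigma\in\N$ and $\theta_0\in(0,1/2]$, depending only on $d$, such that for all $F_1,F_2\in\cF$ and $g\in G$,
\begin{align*}
\big|m\big(F_1(g\,\cdot)F_2\big)-m(F_1)m(F_2)\big|\ll\norm{g}_{\mathrm{op}}^{-\theta_0}\cS_2(F_1)\cS_2(F_2).
\end{align*}
The implied constant depends only on $d$, and in particular not on the level.
\end{thm}

Indeed, the representations $L^2_0(G/\Gamma(h))$ are isolated from the trivial representation uniformly in $h$. This is due to Selberg \cite{Sel} for $d=1$ and to Kazhdan \cite{Kaz} for $d\geq2$. For the passage to smooth matrix coefficients see \cite{CHH} and \cite[Section 2.4]{KM}. We keep this value of $\sigma$ from now on.

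\subsubsection{Averaging operators}

For real $J\geq1$ define $A_J:\cF_h\to\cF_h$ by
\begin{align*}
A_JF(g)=2^{-d(J+1)}\int_{[-2^J,2^J]^d}F(u(x)g)\,dx.
\end{align*}
We shall iterate the non-linear map
\begin{align*}
T_JF=\big(A_JF-m(F)\big)^2.
\end{align*}

\subsubsection{Complexity}

A sieve weight has an enormous period, but it is a short sum of terms of moderate period. To take advantage of this we define the \emph{complexity} of $F\in\cF$ by
\begin{align*}
\cN(F)=\inf\sum_ih_i^{(d+1)^2}\cS_\infty(F_i),
\end{align*}
where the infimum is over all finite decompositions $F=\sum_iF_i$ with $F_i\in\cF_{h_i}$.

\begin{lemma}
\label{lem:Basic}
There are $\theta\in(0,1)$ and $C_0\geq1$ such that for all $F\in\cF$, $J\geq1$, $p\geq1$ and $k\geq0$,
\begin{gather}
m(T_JF)\ll2^{-2\theta J}\cS_2(F)^2,\label{eq:Decay}\\
\cS_p(T_JF)\leq2^{C_0J}\cS_{2p}(F)^2,\qquad\cN(T_JF)\leq2^{C_0J}\cN(F)^2,\label{eq:Growth}\\
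\big|\langle F\rangle_{k,Q_0}-m(F)\big|\ll2^{-\theta k}\cN(F).\label{eq:Equi}
\end{gather}
\end{lemma}

\begin{proof}
Expand the square and apply Theorem \ref{thm:Gap}. This bounds $m(T_JF)$ by a constant times $\cS_2(F)^2$ times the average of $(1+|x-x'|)^{-\theta_0}$ over $x,x'\in[-2^J,2^J]^d$. That average is $O(2^{-\theta_0J})$, so \eqref{eq:Decay} holds for $\theta\leq\theta_0/2$.

Since $\operatorname{Ad}u(x)$ has norm $O((1+|x|)^2)$, we have $\cS_p(A_JF)\ll2^{2\sigma J}\cS_p(F)$ uniformly for $1\leq p\leq\infty$. Hence also $\cN(A_JF)\ll2^{2\sigma J}\cN(F)$. The Leibniz rule and H\"older's inequality give $\cS_p(F_1F_2)\ll\cS_{2p}(F_1)\cS_{2p}(F_2)$. As $\cF_h\cF_{h'}\subset\cF_{hh'}$, they also give $\cN(F_1F_2)\ll\cN(F_1)\cN(F_2)$. Finally, $|m(F)|$ is at most $\cS_p(F)$ and at most $\cN(F)$. Together these prove \eqref{eq:Growth}.

For \eqref{eq:Equi} we use Margulis' thickening argument, as in \cite{KM}, and keep track of the level. It suffices to bound the left side by $O(h^{(d+1)^2}2^{-\theta k}\cS_\infty(F))$ for $F\in\cF_h$. Let $P\subset G$ be the subgroup of matrices whose upper right $d\times1$ block vanishes. On the open set $Pu(\R^d)$, Haar measure is the product of a left Haar measure on $P$ and Lebesgue measure.

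For $0<\rho\leq1$ put $\varphi(g'u(\alpha))=\varphi_1(g')\varphi_2(\alpha)$, where $g'\in P$. Here $\varphi_1$ and $\varphi_2$ are smooth probability densities. The first is supported within $O(\rho)$ of the identity, in a fixed compact subset of $P$. The second is supported within distance $1$ of $Q_0$, and lies within $O(\rho)$ of $|Q_0|^{-1}\one_{Q_0}$ in $L^1$. We choose them so that the derivatives of $\varphi$ of order at most $\sigma$ are $O(\rho^{-C})$ for a constant $C$.

The sum $\Phi(g)=\sum_{\gamma\in\Gamma(h)}\varphi(g\gamma)$ has $O(1)$ non-zero terms, so $\cS_\infty(\Phi)\ll\rho^{-C}$. Let $V_h\ll h^{(d+1)^2}$ be the covolume of $\Gamma(h)$. Then $V_hm(\Phi)=1$, and Theorem \ref{thm:Gap} gives
\begin{align*}
\int_GF(a_kg)\varphi(g)\,dg=V_h\,m\big(F(a_k\,\cdot)\Phi\big)=m(F)+O\big(V_h\rho^{-C}2^{-\theta_0k/(d+1)}\cS_\infty(F)\big).
\end{align*}
Conjugation by $a_k$ does not expand $P$, so the left side equals $\langle F\rangle_{k,Q_0}+O(\rho\,\cS_\infty(F))$. We finish by taking $\rho=2^{-\theta k}$ with $\theta$ small.
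\end{proof}

\subsection{Averages over slowly shrinking sets}

\begin{defn}
A \emph{chain} is a sequence $Q_0=S_0\supset S_1\supset\dots\supset S_k$ in which $S_j$ is a union of cubes of generation $j$. It is \emph{$\eta$-slow} if
\begin{align*}
|S_j|\leq2^{\eta(k-j)}|S_k|\qquad(0\leq j\leq k).
\end{align*}
\end{defn}

For $F\geq0$ and an $\eta$-slow chain, the trivial estimate is $\langle F\rangle_{k,S_k}\leq2^{\eta k}\langle F\rangle_{k,Q_0}$. The next theorem replaces $k$ in this exponent by a number $L$, which in our applications is $O(\log k)$.

\begin{thm}
\label{thm:Key}
There is a constant $C_1\geq4$ with the following property. Let $K\geq C_1$, $M\geq2$ and $L\geq C_1\log M$ be real numbers, let $k\geq KL$ be an integer, and put $\eta=K^{-3}$. Let $F\in\cF$ be non-negative and assume that
\begin{align}
\label{eq:Hyp}
\cS_p(F)\leq M^p\quad(2\leq p<\infty),\qquad k^{1/\log K}\log(2+\cN(F))\leq\frac{k}{C_1}.
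\end{align}
Then for every $\eta$-slow chain $S_0\supset\dots\supset S_k$,
\begin{align*}
\langle F\rangle_{k,S_k}\ll2^{\eta L}\big(m(F)+2^{-\theta L/4}\big).
\end{align*}
\end{thm}

For real $x\in[0,k]$ we write $S_x=S_{\lceil x\rceil}$. Then $|S_{k-J}|\leq2^{\eta J}|S_k|$ for all real $J\in[0,k]$. The proof consists in applying the following lemma repeatedly.

\begin{lemma}
\label{lem:Step}
There is a constant $c_0$ such that for every $\eta$-slow chain, every non-negative $F\in\cF$ and all $1\leq J\leq J'\leq k$,
\begin{align*}
\langle F\rangle_{k,S_{k-J}}\leq c_0\Big(m(F)+\big(2^{\eta J'}\langle T_JF\rangle_{k,S_{k-J'}}\big)^{1/2}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Let $Q$ be a cube of generation $\lceil k-J\rceil$ and let $\alpha\in Q$. By \eqref{eq:Commute},
\begin{align*}
A_JF(a_ku(\alpha))=\langle F\rangle_{k,Q'},\qquad\text{where }Q'=\alpha+[-2^{J-k},2^{J-k}]^d.
\end{align*}
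We have $Q\subset Q'$ and $|Q'|\leq c_0|Q|$ for a constant $c_0$. Since $F\geq0$, it follows that $\langle F\rangle_{k,Q}\leq c_0A_JF(a_ku(\alpha))$. Average this over $\alpha\in S_{k-J}$ and use the Cauchy--Schwarz inequality to get
\begin{align*}
\langle F\rangle_{k,S_{k-J}}\leq c_0\langle A_JF\rangle_{k,S_{k-J}}\leq c_0\Big(m(F)+\langle T_JF\rangle_{k,S_{k-J}}^{1/2}\Big).
\end{align*}
The lemma follows because $T_JF\geq0$, $S_{k-J}\subset S_{k-J'}$ and $|S_{k-J'}|\leq2^{\eta J'}|S_{k-J}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Key}]
We take $C_1$ large in terms of $C_0$ and $\theta$. Put
\begin{align*}
N=\Big\lfloor\frac{\log(k/L)}{\log K}\Big\rfloor,\qquad R=(k/L)^{1/N},\qquad J_n=LR^n\quad(0\leq n\leq N).
\end{align*}
Then $N\geq1$, $K\leq R\leq K^2$, $J_0=L\geq1$ and $J_N=k$. Define $F_0=F$ and $F_{n+1}=T_{J_n}F_n$. All these functions are non-negative.

We first bound their norms. By \eqref{eq:Growth} and induction,
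\begin{align*}
\cS_p(F_n)\leq2^{B_n}\cS_{2^np}(F)^{2^n},\qquad\cN(F_n)\leq2^{B_n}\cN(F)^{2^n},
\end{align*}
where
\begin{align*}
B_n=C_0\sum_{i<n}2^{n-1-i}J_i\leq\frac{2C_0J_n}{K}\leq\frac{\theta J_n}4.
\end{align*}
Since $J_n\geq4^nC_1\log M$, the first condition in \eqref{eq:Hyp} gives
\begin{align*}
\cS_{2^{n+1}}(F)^{2^n}\leq M^{2\cdot4^n}\leq2^{\theta J_n/4}.
\end{align*}
Hence $\cS_2(F_n)\leq2^{\theta J_n/2}$, and \eqref{eq:Decay} yields
\begin{align}
\label{eq:Means}
m(F_{n+1})\ll2^{-\theta J_n}\qquad(0\leq n<N).
\end{align}
Since $2^N\leq k^{1/\log K}$, the second condition in \eqref{eq:Hyp} gives $\cN(F)^{2^N}\leq e^{k/C_1}\leq2^{\theta k/4}$. Hence $\cN(F_N)\leq2^{\theta k/2}$.

Now let $I_n=\langle F_n\rangle_{k,S_{k-J_n}}$. The last of these is an average over all of $Q_0$. So by \eqref{eq:Equi} and \eqref{eq:Means},
\begin{align}
\label{eq:Top}
I_N\ll2^{-\theta J_{N-1}}+2^{-\theta k/2}\ll2^{-\theta J_{N-1}}.
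\end{align}
For $n<N$ we have $\eta J_{n+1}\leq J_n/K\leq\theta J_n/2$, so Lemma \ref{lem:Step} gives
\begin{align}
\label{eq:Recursion}
I_n\leq c_0\Big(m(F_n)+\big(2^{\theta J_n/2}I_{n+1}\big)^{1/2}\Big).
\end{align}
Let $C$ be an admissible constant in both \eqref{eq:Means} and \eqref{eq:Top}, and choose $C'\geq C$ with $c_0(C+\sqrt{C'})\leq C'$. We claim that $I_n\leq C'2^{-\theta J_{n-1}}$ for $1\leq n\leq N$. For $n=N$ this is \eqref{eq:Top}. If it holds for $n+1$, where $n\geq1$, then \eqref{eq:Recursion} and $J_n\geq4J_{n-1}$ give
\begin{align*}
I_n\leq c_0\big(C2^{-\theta J_{n-1}}+\sqrt{C'}\,2^{-\theta J_n/4}\big)\leq C'2^{-\theta J_{n-1}}.
\end{align*}
This proves the claim. One more application of \eqref{eq:Recursion} gives $I_0\ll m(F)+2^{-\theta L/4}$. Finally $\langle F\rangle_{k,S_k}\leq2^{\eta L}I_0$, since the chain is $\eta$-slow.
\end{proof}

\subsection{The cusp}

For $0<\delta\leq1$, convolve the indicator function of $\{\sys\geq2\delta\}$ on the left with a fixed smooth probability density on $G$ of small support. This gives $\chi_\delta\in\cF_1$ such that $0\leq\chi_\delta\leq1$, $\chi_\delta=0$ where $\sys<\delta$, $\chi_\delta=1$ where $\sys\geq4\delta$, and $\cS_\infty(\chi_\delta)\ll1$ uniformly in $\delta$.

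Siegel's mean value theorem \cite{Sie} states that $\sum_{v\in\Z^{d+1}\setminus\{0\}}f(gv)$ has mean $\int_{\R^{d+1}}f$ over $G/\Gamma(1)$. It implies $m(1-\chi_\delta)\ll\delta^{d+1}$. We may apply Theorem \ref{thm:Key} to $1-\chi_\delta$ with $M=O(1)$. Thus, if $K\geq C_1$, $L$ exceeds a suitable constant, $k\geq KL$ and the chain is $\eta$-slow with $\eta=K^{-3}$, then
\begin{align}
\label{eq:Cusp}
\langle1-\chi_\delta\rangle_{k,S_k}\ll2^{\eta L}\big(\delta^{d+1}+2^{-\theta L/4}\big).
\end{align}

\section{Proofs of main results}
\label{sec:Proofs}

We treat general sifted sets first, since the other lower bounds are special cases. The converse for rough denominators comes last.

\subsection{Proofs of main results for sifted sets}

Fix a $(\kappa,\beta)$-sifted set $\cA$ and a cube $Q_0$. Constants may now depend on $\cA$ as well. Put $K_1=\max(C_1,e^{2/\beta})$.

\begin{lemma}
\label{lem:Majorant}
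There is a constant $C_2$ such that the following holds for all sufficiently large $k$. Let $K_1\leq K\leq\sqrt k$, $1\leq T\leq k^\kappa$ and $1/k\leq\delta\leq1$, and put $\eta=K^{-3}$. Then there is a continuous function $\Theta\geq0$ on $G$ such that:
\begin{enumerate}
\item[(i)] $\Theta(g)\geq1$ whenever $gv\in[-2T,2T]^d\times[1/2,1]$ for some $v=(b,q)\in\cA$ with $q\geq2^{k/2-1}$;
\item[(ii)] for every $\eta$-slow chain $S_0\supset\dots\supset S_k$,
\begin{align*}
\langle\chi_\delta\Theta\rangle_{k,S_k}\ll k^{C_2\eta}\Big(T^dk^{-\kappa\beta+\kappa/\log K}(\log k)^{4\kappa}+\frac1k\Big).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are independent of $K$, $T$ and $\delta$. Define $y$ and $z$ by
\begin{align*}
\log y=(\log k)^2,\qquad\log z=k^{\beta-1/\log K}(\log k)^{-2}.
\end{align*}
Then $y<z$ for large $k$. Among the vectors in $(\Z/\ell^2\Z)^{d+1}$ that are non-zero modulo $\ell$, let $g_\ell$ be the proportion lying in $\Omega_\ell$. We have $g_\ell\geq\ell^{-2(d+1)}\#\Omega_\ell-\ell^{-(d+1)}$. Start from the primes in $(y,z]$ and discard some of them if necessary. By Definition \ref{def:Sifted} we obtain a set $\cL$ of primes for which $V=\sum_{\ell\in\cL}g_\ell$ satisfies
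\begin{align}
\label{eq:V}
V\leq\kappa\log k,\qquad e^{-V}\ll\Big(\frac{\log y}{\log z}\Big)^\kappa=k^{-\kappa\beta+\kappa/\log K}(\log k)^{4\kappa}.
\end{align}

Let $\omega(v)$ be the number of $\ell\in\cL$ with $v\bmod\ell^2\in\Omega_\ell$. Let $t$ be the least even integer with $t\geq8\kappa\log k$, and put $w(v)=\sum_{j\leq t}(-1)^j\binom{\omega(v)}{j}$. Choose a smooth $f:\R^{d+1}\to[0,1]$ which equals $1$ on $[-2T,2T]^d\times[1/2,1]$, is supported in $[-3T,3T]^d\times[1/4,2]$, and whose partial derivatives of order at most $\sigma$ are $O(1)$. Put
\begin{align*}
\Theta(g)=\sum_{v\in\Z^{d+1}}w(v)f(gv),\qquad F=\chi_\delta\Theta.
\end{align*}
By Lemma \ref{lem:Brun} we have $w\geq0$. If $v=(b,q)\in\cA$ and $q\geq2^{k/2-1}$, then $z\leq\exp(c(\log q)^\beta)$ for large $k$. So $\omega(v)=0$ and $w(v)=1$. This proves (i).

For (ii) we check the hypotheses of Theorem \ref{thm:Key}. The function $F$ lies in $\cF_h$ for $h=\prod_{\ell\in\cL}\ell^2$. Let $g$ be in the support of $\chi_\delta$. There are $k^{O(1)}$ vectors $v$ with $gv\in\operatorname{supp}f$. The greatest common divisor of the coordinates of such a $v$ is at most $3T/\delta<y$, so $v$ is non-zero modulo every $\ell\in\cL$. The group $\SL(d+1,\Z/\ell^2\Z)$ acts transitively on the vectors that are non-zero modulo $\ell$. Therefore, for $\gamma$ as in \eqref{eq:Fibre}, the variable $\omega(\gamma^{-1}v)$ is a sum of independent indicators with means $g_\ell$. Moreover
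\begin{align*}
F(g\gamma)=\sum_vw(\gamma^{-1}v)\chi_\delta(g)f(gv).
\end{align*}
By Lemma \ref{lem:Brun} and $t\geq8V$, we have $\mathbb{E}_\gamma w(\gamma^{-1}v)\leq e^{-V}+2^{-t}e^{4V}\leq2e^{-V}$. Siegel's theorem now gives
\begin{align}
\label{eq:MeanF}
m(F)\ll T^de^{-V}.
\end{align}
The derivatives of order at most $\sigma$ of $g\mapsto\chi_\delta(g)f(gv)$ are $k^{O(1)}$. So Minkowski's inequality and Lemma \ref{lem:Brun} give $\cS_p(F)\leq k^{O(1)}p^te^{2V}$. As $p^t\leq2^{tp}$ and $t\ll\log k$, this is at most $M^p$ with $M=k^{O(1)}$.

To bound the complexity, write
\begin{align*}
w(v)=\sum_{\cL'}(-1)^{\#\cL'}\prod_{\ell\in\cL'}\one_{\Omega_\ell}(v\bmod\ell^2),
\end{align*}
where $\cL'$ runs over the subsets of $\cL$ with at most $t$ elements. This splits $F$ into at most $z^t$ functions, each of level at most $z^{2t}$ and with $\cS_\infty\leq k^{O(1)}$. Hence
\begin{align*}
k^{1/\log K}\log(2+\cN(F))\ll k^{1/\log K}\log k\,\log z=\frac{k^\beta}{\log k}=o(k).
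\end{align*}
So \eqref{eq:Hyp} holds for large $k$. Take $L=C_2\log k$, with $C_2$ so large that $L\geq C_1\log M$ and $2^{-\theta L/4}\leq1/k$. Then (ii) follows from Theorem \ref{thm:Key}, \eqref{eq:V} and \eqref{eq:MeanF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sifted}]
Let $E$ be the set in (a) or in (b), and fix $0<s<d$. Since $Q_0$ and $s$ are arbitrary, it suffices to prove $\dim(E\cap Q_0)\geq s$.

\emph{Parameters.} For large $k$ we choose $K_k$, $T_k$, $\delta_k$ and a permitted loss $\varepsilon_k$. In case (a) we put
\begin{align*}
K_k=e^{\sqrt{\log k}},\qquad T_k^d=k^{\kappa\beta}e^{-(\kappa+5)\sqrt{\log k}},\qquad\delta_k=\frac1k,\qquad\varepsilon_k=e^{-4\sqrt{\log k}}.
\end{align*}
Here the formula for $\varepsilon_k$ is used for all $k\geq1$, and at $k=0$ we take the value $1$.

In case (b) we fix $\lambda'>0$ with $\lambda<\lambda'<\kappa\beta$. Next we fix $K\geq K_1$ so large that $\eta=K^{-3}$ satisfies
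\begin{align*}
\lambda'+\frac\kappa{\log K}+C_2\eta<\kappa\beta,\qquad C_2\eta<1,\qquad\eta\leq\min\Big(\frac\theta8,\frac{d-s}2\Big).
\end{align*}
Then we choose $L$ large, and after that $\delta$ small, so that \eqref{eq:Cusp} gives $\langle1-\chi_\delta\rangle_{k,S_k}\leq\eta/4$. We put $K_k=K$, $T_k^d=k^{\lambda'}$, $\delta_k=\delta$ and $\varepsilon_k=\eta$.

In both cases let $\eta_k=K_k^{-3}$, let $\Theta_k$ be given by Lemma \ref{lem:Majorant}, and put
\begin{align*}
\Psi_k=(1-\chi_{\delta_k})+\chi_{\delta_k}\Theta_k.
\end{align*}
For all large $k$ we have
\begin{align}
\label{eq:Slow}
\sum_{i=j}^{k-1}\varepsilon_i\leq\eta_k(k-j)\qquad(0\leq j<k).
\end{align}
This is trivial in case (b). In case (a) the sequence $\varepsilon_i$ is non-increasing, so its average over $j\leq i<k$ is at most its average over $0\leq i<k$. Splitting at $i=k^{3/4}$, we see that the latter is at most $2k^{-1/4}+\exp(-2\sqrt{3\log k})$, which is less than $\eta_k$ for large $k$.

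For all large $k$ and every $\eta_k$-slow chain we also have
\begin{align}
\label{eq:Small}
\langle\Psi_k\rangle_{k,S_k}\leq\frac{\varepsilon_k}3.
\end{align}
In case (b), the first term of $\Psi_k$ contributes at most $\eta/4$, and the second contributes $o(1)$ by Lemma \ref{lem:Majorant}. In case (a) we have $k^{C_2\eta_k}\ll1$. The first term contributes $O(1/k)$, by \eqref{eq:Cusp} with $L=C_2\log k$. The second contributes $O(e^{-5\sqrt{\log k}}(\log k)^{4\kappa})$, which is $o(\varepsilon_k)$.

\emph{The sets to be avoided.} Let $H_k$ be the set of $\alpha\in Q_0$ for which either $\sys(a_ku(\alpha))<\delta_k/2$, or
\begin{align*}
a_ku(\alpha)v\in[-T_k,T_k]^d\times[1/2,1]\quad\text{for some }v\in\cA.
\end{align*}
Suppose that $\alpha\in Q_0$ lies in only finitely many $H_k$. We check that $\alpha\in E$. Given $(b,q)\in\cA$ with $q$ large, choose $k$ with $1/2\leq2^{-dk/(d+1)}q\leq1$. By \eqref{eq:Vector} we have $2^{k/(d+1)}|q\alpha-b|>T_k$, and therefore $q|q\alpha-b|^d>T_k^d/2$. Since $k\asymp\log q$, this exceeds $\psi(q)$ in case (a) and $\psi_\lambda(q)$ in case (b).

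In case (b) we must also see that $\alpha\in\Bad$. For any large $q$ choose $k$ with $\delta/8\leq2^{-dk/(d+1)}q\leq\delta/4$. The lower bound on $\sys$ forces $2^{k/(d+1)}\norm{q\alpha}\geq\delta/2$, so $q\norm{q\alpha}^d\gg\delta^{d+1}$. In particular $\alpha$ is not rational, so the finitely many remaining $q$ cause no harm.

Now let $\alpha\in H_k$ and $|\alpha'-\alpha|\leq2^{-k}$. By \eqref{eq:Commute} we have $a_ku(\alpha')=u(x)a_ku(\alpha)$ with $|x|\leq1$. Hence either $\sys(a_ku(\alpha'))<\delta_k$, or part (i) of Lemma \ref{lem:Majorant} applies to $g=a_ku(\alpha')$. In both cases
\begin{align}
\label{eq:Detect}
\Psi_k(a_ku(\alpha'))\geq1.
\end{align}

\emph{The construction.} Assume that $\dim(E\cap Q_0)<s$, and let $k_0$ be large. Then $E\cap Q_0$ is covered by countably many balls $B_i$ with $0<\operatorname{diam}B_i\leq2^{-k_0}$ and $\sum_i(\operatorname{diam}B_i)^s\leq1$. Let $W_k$ be the union of those balls with diameter in $(2^{-k-1},2^{-k}]$. There are at most $2^{s(k+1)}$ of them. So the cubes of generation $k+1$ that meet $W_k$ have total measure $O(2^{-(d-s)k})$, with a constant independent of the cover.

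Put $S_k=Q_0$ for $k\leq k_0$. For $k\geq k_0$, let $S_{k+1}$ be the union of the cubes of generation $k+1$ that lie in $S_k$ and do not meet $H_k\cup W_k$. We show by induction that
\begin{align}
\label{eq:Induction}
|S_{k+1}|\geq2^{-\varepsilon_k}|S_k|\qquad(k\geq0).
\end{align}
This is clear for $k<k_0$. Let $k\geq k_0$ and assume it for all smaller indices. By \eqref{eq:Slow}, the chain $S_0\supset\dots\supset S_k$ is $\eta_k$-slow. By \eqref{eq:Detect} and \eqref{eq:Small}, the cubes removed on account of $H_k$ have total measure at most $\varepsilon_k|S_k|/3$. Since $|S_k|\geq2^{-\eta_kk}|Q_0|$ and $\eta_k\leq(d-s)/2$, those removed on account of $W_k$ have total measure $O(2^{-(d-s)k/2}|S_k|)$. This is at most $\varepsilon_k|S_k|/6$ if $k_0$ is large enough. Hence
\begin{align*}
|S_{k+1}|\geq(1-\varepsilon_k/2)|S_k|\geq2^{-\varepsilon_k}|S_k|,
\end{align*}
which proves \eqref{eq:Induction}.

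The nested compact sets $S_k$ are therefore non-empty, and have a common point $\alpha$. This point avoids $H_k$ for all $k\geq k_0$, so it belongs to $E\cap Q_0$. It also avoids every ball $B_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Examples}]
For (i), let $\Omega_\ell=\{(b,q):\ell\mid q,\ \ell^2\nmid q\}$ when $\ell\equiv3\pmod4$, and let $\Omega_\ell$ be empty otherwise. By Mertens' theorem for progressions, the sums of two squares are $(1/2,1)$-sifted.

For (ii), let $\Omega_\ell=\{(b,q):\ell\mid bq\}$ and $c=1/2$. The pairs with $|b|$ and $q$ prime and $|b|>\sqrt q$ form a $(2,1)$-sifted set. Pairs with $|b|\leq\sqrt q$ satisfy the inequality trivially for large $q$, because $\alpha\neq0$. In both cases we conclude by Theorem \ref{thm:Sifted}(b).
\end{proof}

\subsection{Proofs of main results for prime denominators}

With $\Omega_\ell=\{(b,q):\ell\mid q\}$ and $c=1/2$, the primes are $(1,1)$-sifted. So Theorem \ref{thm:Primes} is a case of Theorem \ref{thm:Sifted}.

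\begin{proof}[Proof of Corollary \ref{cor:CF}]
Fix $2\mu<\lambda<1$ and let $\alpha\in E(\cP,\psi_\lambda)\cap\Bad$. Suppose that $q=|xq_n+yq_{n-1}|$ is prime, with $|x|,|y|\leq n^\mu$. Then $q\leq2n^\mu q_n$ and $\norm{q\alpha}\leq2n^\mu/q_n$, so $q\norm{q\alpha}\leq4n^{2\mu}$. As $\alpha$ is badly approximable, the bound on $\norm{q\alpha}$ also gives $q\gg q_nn^{-\mu}$, whence $\log q\gg n$. For large $n$ this contradicts $q\norm{q\alpha}\geq(\log q)^\lambda$.
\end{proof}

\subsection{Proofs of main results for rough denominators}

The same sets $\Omega_\ell$, with $c=1$, show that $\cR_\beta$ is $(1,\beta)$-sifted. This gives the first half of Theorem \ref{thm:Rough}. For the second half the rare event is the \emph{absence} of good approximations. We take $Q_0=[0,1]^d$ and fix $\lambda'$ with $\beta<\lambda'<\min(\lambda,1)$. Constants may depend on $d$, $\beta$ and $\lambda'$.

\begin{lemma}
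\label{lem:Minorant}
There is $c_1\in(0,1)$ such that for every large $k$, with $U=k^{\lambda'/(d+1)}$, there is a non-negative $F\in\cF$ satisfying:
\begin{enumerate}
\item[(i)] $F(g)\gg1$, unless there is $v=(b,q)$ such that $gv\in[-2U,2U]^d\times[U/4,2U]$ and $q$ has no prime factor $\ell\leq\exp(k^\beta)$;
\item[(ii)] $m(F)\ll k^{-c_1}$;
\item[(iii)] $\cS_p(F)\leq M^p$ for $p\geq2$, where $M=k^{O(1)}$, and $\log(2+\cN(F))\ll k^\beta\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=U^{-1/(2d)}$, $y=U^\varepsilon$ and $z=\exp(k^\beta)$, where $\varepsilon\in(0,\beta]$ is fixed and admissible in Lemma \ref{lem:Count}. Let $\cV$ be the set of primitive $v=(b,q)$ for which $q$ has no prime factor $\ell\leq y$. Let $\omega(v)$ count the primes in $(y,z]$ that divide $q$. Let $t$ be the least odd integer with $t\geq10\log k$, and put $w(v)=\sum_{j\leq t}(-1)^j\binom{\omega(v)}{j}$.

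Let $\gamma$ be as in \eqref{eq:Fibre}, with $h=\prod_{\ell\leq z}\ell$. The last row of $\gamma^{-1}$ modulo $\ell$ is a uniformly distributed non-zero vector, independently for different $\ell$. So for primitive $v$, the last coordinate of $\gamma^{-1}v$ is non-zero modulo $\ell$ with probability
\begin{align*}
\varpi_\ell=\frac{1-\ell^{-1}}{1-\ell^{-d-1}}.
\end{align*}
By Mertens' theorem, $\varpi=\prod_{y<\ell\leq z}\varpi_\ell\gg k^{-\beta}$ and $V=\sum_{y<\ell\leq z}(1-\varpi_\ell)\leq\log k$.

Choose a smooth $f:\R^{d+1}\to[0,1]$ which equals $1$ on $[-U,U]^d\times[U/2,U]$, is supported in the box in (i), and whose partial derivatives of order at most $\sigma$ are $O(1)$. Define
\begin{align*}
\Xi(g)=\sum_{v\in\cV}\big(w(v)-\varpi\big)f(gv),\qquad Z=\frac{\varpi U^{d+1}}{\log k},\qquad F=(1-\chi_\delta)+\chi_\delta\frac{\Xi^2}{Z^2}.
\end{align*}
If there is no vector as in (i), then $w(v)\leq0$ for every $v$ that contributes to $\Xi(g)$, by Lemma \ref{lem:Brun}. If in addition $\chi_\delta(g)>0$, then Lemma \ref{lem:Count} gives $-\Xi(g)\gg Z$. This proves (i).

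For (ii), fix $g$ in the support of $\chi_\delta$ and condition on $\gamma$ modulo the primes $\ell\leq y$. This determines the set $\cV'$ of those $v$ with $gv\in\operatorname{supp}f$ and $\gamma^{-1}v\in\cV$. By Lemma \ref{lem:Count} it has $O(U^{d+1})$ elements. For $v\in\cV'$ let $X_v$ be the indicator of the event $\omega(\gamma^{-1}v)=0$, which has probability $\varpi$.

Distinct $v,v'\in\cV'$ are linearly independent, since they are primitive and $gv,gv'$ have positive last coordinates. If they remain independent modulo $\ell$, then the last coordinates of $\gamma^{-1}v$ and $\gamma^{-1}v'$ are both non-zero modulo $\ell$ with probability
\begin{align*}
\frac{(1-\ell^{-1})^2}{1-\ell^{-d-1}}\leq\varpi_\ell^2.
\end{align*}
Otherwise this probability is $\varpi_\ell$, and $\ell$ divides the index of $\Z v+\Z v'$ in $\Z^{d+1}\cap(\R v+\R v')$. After applying $g$, the first of these two lattices has covolume $O(U^2)$, and the second has covolume $\gg\delta^2$ by Minkowski's theorem. So the index is $O(U^3)$, and it has $O(1)$ prime factors greater than $y$. It follows that $\mathbb{E}X_vX_{v'}\leq\varpi^2(1+O(1/y))$. Since $0\leq f\leq1$, we obtain
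\begin{align*}
\mathbb{E}\Big(\sum_{v\in\cV'}(X_v-\varpi)f(gv)\Big)^2\ll\varpi U^{d+1}+\frac{(\varpi U^{d+1})^2}{y}.
\end{align*}
By Lemma \ref{lem:Brun}, each difference $w(\gamma^{-1}v)-X_v$ has $L^2$-norm at most $2^{-t}e^{4V}\leq k^{-2}\ll\varpi/k$. Therefore
\begin{align*}
m(F)\ll\delta^{d+1}+(\log k)^2\Big(\frac1{\varpi U^{d+1}}+\frac1y+\frac1{k^2}\Big).
\end{align*}
As $\varpi U^{d+1}\gg k^{\lambda'-\beta}$, this gives (ii).

Part (iii) is proved as in Lemma \ref{lem:Majorant}. The inequalities of H\"older and Minkowski, together with Lemma \ref{lem:Brun}, give $\cS_p(F)\leq k^{O(1)}(2p)^{2t}$, and $(2p)^{2t}\leq2^{2tp}$ for $p\geq2$. Expanding $w$ splits $F$ into $O(z^{2t})$ functions, each with $\cS_\infty\leq k^{O(1)}$ and of level at most $z^{2t}\prod_{\ell\leq y}\ell$. Hence $\log(2+\cN(F))\ll t\log z+y\ll k^\beta\log k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rough}]
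It remains to treat $\lambda>\beta$. With $M$ as in Lemma \ref{lem:Minorant}, choose a constant $C_3$ such that $L=C_3\log k$ satisfies $L\geq C_1\log M$ and $2^{-\theta L/4}\leq1/k$. Then fix $K\geq C_1$ so large that $1/\log K<1-\beta$ and $C_3\eta<c_1$, where $\eta=K^{-3}$.

For $q_0\in\N$, let $E_{q_0}$ be the set of $\alpha\in Q_0$ with $q\norm{q\alpha}^d\geq(\log q)^\lambda$ for all $q\in\cR_\beta$ with $q\geq q_0$. The set $E(\cR_\beta,\psi_\lambda)$ is the union of the integer translates of the sets $E_{q_0}$. So it suffices to show that each $E_{q_0}$ has upper box dimension at most $d-\eta$.

Suppose not, and let $S_j$ be the union of the cubes of generation $j$ that meet $E_{q_0}$. The sequence $2^{\eta j}|S_j|$ is then unbounded, so it reaches a new maximum at infinitely many indices $k$. For each such $k$ the chain $S_0\supset\dots\supset S_k$ is $\eta$-slow. Take such a $k$ large, and let $F$ be given by Lemma \ref{lem:Minorant}.

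Let $\alpha'\in S_k$, and choose $\alpha\in E_{q_0}$ with $|\alpha-\alpha'|\leq2^{-k}$. Suppose that $g=a_ku(\alpha')$ admits a vector $v=(b,q)$ as in part (i) of the lemma. Then $\log q\asymp k$ and $q\leq e^k$, so $q\in\cR_\beta$ and $q\geq q_0$. By \eqref{eq:Commute} we have $|a_ku(\alpha)v|\leq4U$. So \eqref{eq:Vector} gives $q\norm{q\alpha}^d\ll U^{d+1}=k^{\lambda'}$, which is impossible for large $k$ because $\lambda'<\lambda$.

Hence $F(a_ku(\alpha'))\gg1$ for all $\alpha'\in S_k$. By part (iii) of the lemma and the choice of $K$, the conditions \eqref{eq:Hyp} hold for large $k$. Theorem \ref{thm:Key} now gives
\begin{align*}
1\ll\langle F\rangle_{k,S_k}\ll k^{C_3\eta}\big(k^{-c_1}+k^{-1}\big).
\end{align*}
The right side tends to zero, and this contradiction completes the proof.
\end{proof}

\end{document}
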